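\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\ol}{\overline}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\NST}{\mathbf{NST}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\MDM}{\mathbf{MDM}}
\newcommand{\ulMDM}{\mathbf{\underline{M}DM}}
\newcommand{\ulMCor}{\mathbf{\underline{M}Cor}}
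\newcommand{\ulMPST}{\mathbf{\underline{M}PST}}
\newcommand{\ulMNST}{\mathbf{\underline{M}NST}}
\newcommand{\ulomega}{\underline{\omega}}
\newcommand{\ula}{\underline{a}}
\newcommand{\Mod}{\operatorname{Mod}\hbox{--}}
\newcommand{\eff}{{\operatorname{eff}}}
\newcommand{\gm}{{\operatorname{gm}}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\Nis}{{\operatorname{Nis}}}
\newcommand{\rat}{{\operatorname{rat}}}
\newcommand{\proper}{{\operatorname{prop}}}
\newcommand{\oo}{{\operatorname{o}}}
\newcommand{\bcube}{{\ol{\square}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\colim}{\varinjlim}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
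\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}
\begin{document}
\title[Rational moduli and Voevodsky's motives]{Motives with modulus:\\ rational moduli and the embedding of Voevodsky's motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the full embedding $\omega^\eff$ of Voevodsky's category $\DM^\eff$ into the category $\MDM^\eff$ of motives with modulus is symmetric monoidal over every field, with integral coefficients. In characteristic $p$, this was known over perfect fields after inverting $p$ or assuming resolution of singularities. The main step is to show that rational multiplicities in the modulus do not enlarge the category of motives. We also prove that, over every imperfect field, $\omega^\eff$ fails to preserve geometric motives.
\end{abstract}

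\subjclass[2020]{19E15 (14F42, 14G17)}
\maketitle
\tableofcontents

\section*{Introduction}
In this paper, we study the embedding of Voevodsky's motives \cite{voetri} into the motives with modulus of Kahn, Miyazaki, Saito and Yamazaki \cite{kmsy3}, over an arbitrary field $k$ and with integral coefficients. We ask how much of their comparison theorem remains true when the characteristic is not inverted and resolution of singularities is not assumed.

The tensor triangulated category $\MDM^\eff$ is generated by the motives $M(\sX)$ of proper modulus pairs $\sX=(\ol X,X^\infty)$. These satisfy a Mayer--Vietoris property and are invariant under $\bcube=(\P^1,\infty)$. The compact objects are called \emph{geometric}, and form the category $\MDM_\gm^\eff$. Passing to the interior $X^\oo=\ol X-|X^\infty|$ yields an adjunction
\[\omega_\eff:\MDM^\eff\leftrightarrows\DM^\eff:\omega^\eff\]
in which the right adjoint $\omega^\eff$ is fully faithful. Write $M^V(X)$ for the Voevodsky motive of a smooth scheme $X$, and $\DM^\eff_\proper$ for the localising subcategory generated by the $M^V(X)$ with $X$ smooth and proper. The comparison theorem \cite[Th. 3]{kmsy3} is proved in the following form.

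\begin{Th}[{\cite[Th. 6.3.1, Lemma 6.3.3 and Cor. 6.3.4]{kmsy3}}]\label{T1}
a) If $X$ is smooth and proper, then $\omega^\eff M^V(X)\simeq M(X,\emptyset)$.\\
b) The restriction of $\omega^\eff$ to $\DM^\eff_\proper$ is symmetric monoidal and preserves geometric motives. If $k$ is perfect of exponential characteristic $p$, both properties therefore hold on all of $\DM^\eff$ after inverting $p$, or under resolution of singularities.
\end{Th}

To go further, one has to handle varieties for which no smooth compactification is available. We do this by taking any compactification and letting its modulus tend to zero. This leads to \emph{rational} modulus pairs, such as $\sX^{(1/n)}=(\ol X,\frac1nX^\infty)$, which do not belong to the theory of \cite{kmsy3}. Our first result is that their motives do. Here $\ulMDM^\eff\supset\MDM^\eff$ denotes the category built from all modulus pairs, proper or not.

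\begin{Th}[see Theorem \ref{t.rat}]\label{T2}
Over any field, $\ulMDM^\eff$ is equivalent, as a tensor triangulated category, to the category built in the same way from rational modulus pairs. The motives of proper rational modulus pairs lie in $\MDM_\gm^\eff$.
\end{Th}

The proof is explicit. If $f$ is a local equation of $X^\infty$, we show that $M(\sX^{(1/n)})$ is a direct summand of the motive of the torus bundle $t_1\cdots t_n=f$ over $X^\oo$, provided with the integral modulus $\max_i\dv t_i$. With this in hand, we extend Theorem \ref{T1} a) to all smooth schemes, and we remove every hypothesis from the monoidality in Theorem \ref{T1} b):

\begin{Th}[see Theorem \ref{t.main}]\label{T3}
Let $k$ be any field.\\
a) Let $X$ be a smooth $k$-scheme, and let $\sX$ be any proper modulus pair with interior $X$. Then
\[\omega^\eff M^V(X)\simeq\hocolim_n M(\sX^{(1/n)}).\]
b) The functor $\omega^\eff:\DM^\eff\to\MDM^\eff$ is symmetric monoidal.
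\end{Th}

This computes the Hom groups of $\DM^\eff$ between arbitrary smooth schemes as limits of Hom groups between geometric motives with modulus (Corollary \ref{c.hom}). One might now hope that the other half of Theorem \ref{T1} b) also holds without hypothesis. It does not:

\begin{Th}[see Theorem \ref{t.imp} and Corollary \ref{c.imp}]\label{T4}
Let $k$ have characteristic $p>0$, let $a\in k-k^p$, and let $U$ be the smooth affine curve
\[y^p-a=x^{p+1},\qquad x\ne0.\]
Then $\omega^\eff M^V(U)$ is not geometric. Consequently, a field is perfect if and only if $\omega^\eff M^V(X)$ is geometric for every smooth curve $X$ over it.
\end{Th}

In particular $\DM^\eff_\proper\ne\DM^\eff$ over an imperfect field, so Theorem \ref{T3} b) cannot be reduced to the smooth proper case.

One case is not settled here. We do not know whether $\omega^\eff$ preserves geometric motives integrally over a \emph{perfect} field of positive characteristic. We only show that, up to a Tate twist, this would follow from the rigidity of $\DM_\gm$ (Corollary \ref{c.dual}).

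\subsection*{Relationship with previous work}
Over a perfect field, Matsumoto extended Theorem \ref{T1} a) to smooth compactifications with reduced strict normal crossing boundary. Assuming log resolution in characteristic $p$, he also showed that $\omega_\eff$ becomes an equivalence after inverting $p$ \cite[Th. 7.1 and 8.9]{mat1}. There are similar equivalences with rational coefficients in characteristic $p$, without resolution \cite{poschar}, and with finite coefficients in characteristic zero \cite{mat2}. For the tensor product of homotopy invariant sheaves, a compatibility related to Theorem \ref{T3} b) is due to R\"ulling, Sugiyama and Yamazaki \cite{rsy}. A proof of resolution over perfect fields of large characteristic is sketched in \cite{ps}, and one over all perfect fields is claimed in \cite{tian}. We use neither.

Rational modulus pairs were introduced by Koizumi and Miyazaki \cite{komi}. The idea of letting the modulus tend to zero appears in the work of Koizumi, Miyazaki and Saito \cite{kms}, who use it to embed logarithmic motives into a category built from rational pairs. What is new in Theorem \ref{T3} is that this can be done inside the original category, and this rests on Theorem \ref{T2}.

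The sheaves used for Theorem \ref{T4} are variants of the structure sheaf with modulus of \cite{kemi,koi}. The vanishing theorem in the appendix is a relative of van der Put's theorem on the cohomology of discs \cite{vdp}. Its proof borrows from Raynaud \cite{ray} the idea of controlling $H^1(\sO)$ through the Picard functor. Another failure of finiteness over imperfect fields, a compact motivic spectrum which is not dualisable, is given in \cite[Ex. 5.16]{addk}.

\subsection*{Perspectives}
Besides the case of perfect fields mentioned above, two questions seem natural.
\begin{itemize}
\item If $\omega^\eff M^V(X)$ is geometric, does $M^V(X)$ become dualisable after inverting $\Z(1)$?
\item Is $\omega^\eff M^V(X)$ geometric when $X$ is the complement of an inseparable point in $\P^1$?
\end{itemize}

\subsection*{Organisation of this paper}
Section \ref{s.review} collects what we need from \cite{kmsy1,kmsy2,kmsy3}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{s.rat} and \ref{s.comp}. In Section \ref{s.local} we construct a family of cohomology theories on modulus pairs, and in Section \ref{s.imp} we use them to prove Theorem \ref{T4}. These last two sections do not depend on Sections \ref{s.rat} and \ref{s.comp}. Appendix \ref{s.app} proves a vanishing theorem for relative curves, which is needed in Section \ref{s.local}.

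\subsection*{Notation and terminology}
Smooth schemes and ambient spaces of modulus pairs are separated and of finite type over $k$. We write $|A|$ for the support of a divisor $A$, and we denote a divisor and its pull-backs by the same letter. A $\otimes$-functor is a strong unital symmetric monoidal functor, and a functor is \emph{strongly additive} if it commutes with all direct sums. We write $\Mod\sA$ for the additive presheaves on an additive category $\sA$. All motives have integral coefficients.

\section{Review of motives with modulus}\label{s.review}

\subsection{Modulus pairs and their models}\label{ss.models}
A modulus pair $\sX=(\ol X,X^\infty)$ is a scheme with an effective Cartier divisor whose complement $X^\oo$ is smooth. It is proper if $\ol X$ is. The group $\ulMCor(\sX,\sY)\subset\Cor(X^\oo,Y^\oo)$ is generated by the elementary correspondences whose closure in $\ol X\times\ol Y$ is proper over $\ol X$, and such that $X^\infty\ge Y^\infty$ on the normalisation of this closure. The tensor product is $\sX\otimes\sY=(\ol X\times\ol Y,X^\infty+Y^\infty)$. We put $\sX^{(n)}=(\ol X,nX^\infty)$. An \emph{MV-square} is a square obtained from an elementary Nisnevich square over some $\ol X$ by pulling back $X^\infty$.

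Every smooth scheme is the interior of a proper modulus pair: compactify it and blow up the boundary. If $\sX$ is proper, then for any $\sY$ we have
\begin{equation}\label{eq.union}
\Cor(Y^\oo,X^\oo)=\bigcup_{n\ge1}\ulMCor(\sY^{(n)},\sX).
\end{equation}
Indeed, an elementary correspondence is closed in $Y^\oo\times\ol X$, so that $|X^\infty|\subset|Y^\infty|$ on its closure.

A \emph{model} of $\sX$ is a normal scheme $W$, with a proper morphism to $\ol X$ which is an isomorphism over $X^\oo$, such that $X^\oo$ is dense in $W$. Then $(W,X^\infty)\to\sX$ is an isomorphism in $\ulMCor$. Every model is dominated by a normalised blow-up with centre in $|X^\infty|$ \cite[Cor. 5.7.12]{rg}.

Call two $\Q$-Cartier divisors $A,B$ on a normal scheme \emph{comparable} if, locally, $A\ge B$ or $A\le B$. In this case $\max(A,B)$ is $\Q$-Cartier, it is Cartier if $A$ and $B$ are, and it commutes with pull-back. Any two become comparable on the normalised blow-up of the fractional ideal $\sO(-mA)+\sO(-mB)$, for $m$ sufficiently divisible. This blow-up is an isomorphism wherever they were already comparable. If $A$ is comparable with $0$, we put
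\[A^+=\max(A,0),\qquad A^-=\max(-A,0),\qquad \|A\|=A^++A^-.\]
The supports of $A^+$ and $A^-$ are disjoint.

\subsection{Sheaves}
Let $\ulMPST=\Mod\ulMCor$, with representable objects $\Z_\tr(\sX)$. A presheaf $G$ belongs to the category of sheaves $\ulMNST$ if, for every $\sX$, the presheaf $X'\mapsto G(X',X^\infty)$ on the small Nisnevich site of $\ol X$ is a sheaf. We write $G_W$ for the corresponding presheaf on a model $W$ of $\sX$. Let $\ulomega:\ulMCor\to\Cor$ be the functor $\sX\mapsto X^\oo$.

\begin{thm}\label{t.sheaves}
In the limits below, $W$ runs through the models of $\sX$.
\begin{enumerate}
\item The sheafification functor $\ula_\Nis:\ulMPST\to\ulMNST$ is exact, and $(\ula_\Nis G)(\sX)=\colim_W(G_W)_\Nis(W)$.
\item If $G\to I^\bullet$ is an injective resolution in $\ulMNST$, the maps
\[I^\bullet(\sX)\to\colim_WR\Gamma_\Nis(W,I^\bullet_W)\leftarrow\colim_WR\Gamma_\Nis(W,G_W)\]
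are quasi-isomorphisms.
\item The functor $\Z_\tr$ turns MV-squares into short exact sequences of sheaves. These three-term complexes generate the kernel of $D(\ulMPST)\to D(\ulMNST)$ as a localising subcategory.
\item The functor $\ulomega^*$ restricts to an exact functor $\NST\to\ulMNST$ on Nisnevich sheaves with transfers.
\end{enumerate}
\end{thm}

For (1) and (2), see \cite[Th. 2 and \S 4.6]{kmsy1}; statement (2) is the computation of $\operatorname{Ext}^q(\Z_\tr(\sX),G)$ given there, written on the level of complexes. For (3) and (4), see \cite[Prop. 4.4.1 and Th. 4.1.1]{kmsy3} and \cite[Prop. 6.2.1]{kmsy2}. We compute $R\Gamma_\Nis$ by functorial flasque resolutions, so that the maps in (2) are natural for morphisms of pairs which extend to the ambient spaces.

\subsection{Motives}\label{ss.motives}
By definition, $\ulMDM^\eff=D(\ulMPST)/\sR$, where $\sR$ is the localising subcategory generated by
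\begin{description}
\item[(CI)] the complexes $\Z_\tr(\sX\otimes\bcube)\to\Z_\tr(\sX)$;
\item[(MV)] the total complexes of the MV-squares.
\end{description}
It is a tensor triangulated category, compactly generated by the images $M(\sX)$ of the $\Z_\tr(\sX)$. We identify $\MDM^\eff$ (resp. $\MDM^\eff_\gm$) with the localising (resp. thick) $\otimes$-subcategory generated by the motives of proper pairs \cite[Th. 3.3.1 and 5.2.2]{kmsy3}. The functor $\ulomega$ induces a $\otimes$-functor $\ulomega_\eff:\ulMDM^\eff\to\DM^\eff$, whose restriction to $\MDM^\eff$ is $\omega_\eff$. The right adjoints $\ulomega^\eff$ and $\omega^\eff$ are fully faithful and strongly additive \cite[Prop. 6.1.1 and 6.1.2]{kmsy3}.

A complex $K\in D(\ulMPST)$ is \emph{local} if it is right orthogonal to $\sR$. This means that $K(\sX)\to K(\sX\otimes\bcube)$ is always a quasi-isomorphism, and that $K$ sends MV-squares to homotopy cartesian squares. Morphisms to a local complex are the same in $D(\ulMPST)$ and in $\ulMDM^\eff$.

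The next lemma is a form of the comparison of intervals in \cite[Th. B.7.2]{kmsy3}. We prove it directly.

\begin{lemma}\label{l.adj}
Let $\Phi:\ulMCor\to\sA$ be an additive $\otimes$-functor, with $\sA$ essentially small. Let $\sM$ be a set of bounded complexes of $\sA$ which contains the images of the complexes {\rm (MV)}. Let $\sR'\subset D(\Mod\sA)$ be the localising subcategory generated by $\sM$ and by the complexes $A\otimes\Phi(\bcube)\to A$ for $A\in\sA$. Assume that $\ula_\Nis\Phi^*C$ is acyclic for all $C\in\sM$. Then the adjunction $(L\Phi_!,\Phi^*)$ induces an adjunction
\[\ulMDM^\eff\leftrightarrows D(\Mod\sA)/\sR'.\]
\end{lemma}

\begin{proof}
It suffices to show that $L\Phi_!\sR\subset\sR'$ and $\Phi^*\sR'\subset\sR$, since the unit and counit then descend. Both functors are strongly additive, so we may test this on generators. The first inclusion is clear, and $\Phi^*\sM\subset\sR$ by Theorem \ref{t.sheaves} (3).

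Let $G=\sA(\Phi(-),A\otimes\Phi(\bcube))$. The multiplication of $\A^1$ is a morphism $\mu:\bcube\otimes\bcube\to\bcube$ \cite[Lemma 5.1.1]{kmsy3}. It gives a map
\[G\to G(-\otimes\bcube),\qquad\gamma\mapsto(1\otimes\Phi(\mu))\circ(\gamma\otimes1).\]
The target is the internal Hom from $\Z_\tr(\bcube)$ to $G$ in $D(\ulMPST)$, so we get a morphism $G\otimes^L\Z_\tr(\bcube)\to G$. Its restriction to the point $1$ of $\bcube$ is the identity. Its restriction to the point $0$ is the projection $G\to\Phi^*A$ followed by the zero section. The two restrictions agree in $\ulMDM^\eff$, so the projection becomes invertible there.
\end{proof}

Take $\Phi=\ulomega$, and let $\sM$ consist of the complexes attached to elementary Nisnevich squares. The assumption holds by Theorem \ref{t.sheaves} (4), and the quotient is $\DM^\eff$ \cite[Rem. 4.5.1]{kmsy3}. We recover a formula from the proof of \cite[Th. 6.3.1]{kmsy3}: for every smooth $X$,
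\begin{equation}\label{eq.omega}
\ulomega^\eff M^V(X)\simeq\ulomega^*\Z_\tr(X)\quad\text{in }\ulMDM^\eff.
\end{equation}

\section{Rational moduli}\label{s.rat}

\subsection{Definition}
\begin{defn}[cf. \cite{komi}]
A \emph{rational modulus pair} is a pair of the form $\sX^{(\lambda)}=(\ol X,\lambda X^\infty)$, where $\sX$ is a modulus pair and $\lambda\in\Q_{>0}$. Morphisms, tensor products, models and MV-squares are defined as in \S\ref{ss.models}. We write $\ulMCor_\rat$ for the resulting category.
\end{defn}

For $n$ sufficiently divisible we have
\[\ulMCor_\rat(\sX,\sY)=\ulMCor(\sX^{(n)},\sY^{(n)}).\]
Hence $\ulMCor_\rat$ is indeed an additive $\otimes$-category, and the inclusion $\kappa:\ulMCor\to\ulMCor_\rat$ is a fully faithful $\otimes$-functor.

Let $\ulMDM^\eff_\rat$ be the quotient of $D(\Mod\ulMCor_\rat)$ by the relations (CI) and (MV), for all rational pairs. These relations are stable under tensoring with a pair, so the quotient is a tensor triangulated category. We write $M_\rat(\sX)$ for the image of $\Z_\tr(\sX)$. The $\otimes$-functor $L\kappa_!$ \cite[Th. A.4.1]{kmsy3} induces a strongly additive $\otimes$-functor
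\[\kappa_\eff:\ulMDM^\eff\to\ulMDM^\eff_\rat.\]

\subsection{A splitting lemma}
Let $\sX=(\ol X,A)$ be a rational modulus pair with $\ol X$ normal, and let $\Lambda$ be a $\Q$-Cartier divisor with $|\Lambda|\subset|A|$. Let $t$ be the coordinate of $\P^1$, and put
\[w=\dv t-\Lambda\]
on $\ol X\times\P^1$. Over $X^\oo$ we have $w=[0]-[\infty]$, which is comparable with $0$. So we can choose a model $W$ of $\sX\otimes(\P^1,\emptyset)$ on which $w$ is comparable with $0$. Then
\[\sG(\sX,\Lambda)=(W,A+\|w\|)\]
is a rational modulus pair with interior $X^\oo\times\G_m$.

\begin{lemma}\label{l.split}
The projection $M_\rat(\sG(\sX,\Lambda))\to M_\rat(\sX)$ has a section.
\end{lemma}

\begin{proof}
Write $\sG=\sG(\sX,\Lambda)$, and consider the square
\[\begin{CD}
\sG@>>>\sP^+=(W,A+w^+)\\
@VVV@VVV\\
\sP^-=(W,A+w^-)@>>>\sP=(W,A).
\end{CD}\]
The open sets $W-|w^+|$ and $W-|w^-|$ cover $W$. Over each of them, and over their intersection, two parallel sides of the square are identities, so that its total complex is contractible. Applying (MV) for this cover to the four vertices, we obtain a distinguished triangle
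\begin{equation}\label{eq.triangle}
M_\rat(\sG)\to M_\rat(\sP^+)\oplus M_\rat(\sP^-)\to M_\rat(\sP)\xrightarrow{+1},
\end{equation}
whose second arrow is the difference of the two natural maps.

The closure of $X^\oo\times\{0\}$ in $W$ is proper over $\ol X$. It lies in $|w^+|$, so it does not meet $|w^-|$. Hence the section $t=0$ is a morphism $s_0:\sX\to\sP^-$. In the same way, $t=\infty$ is a morphism $s_\infty:\sX\to\sP^+$.

As morphisms to $\sP\simeq\sX\otimes(\P^1,\emptyset)$, both $s_0$ and $s_\infty$ factor through sections of $\sX\otimes(\P^1,[1])\to\sX$. Since $(\P^1,[1])\simeq\bcube$, they induce the same morphism $M_\rat(\sX)\to M_\rat(\sP)$. By \eqref{eq.triangle}, the pair $(s_\infty,s_0)$ lifts to $M_\rat(\sG)$. Any lift is a section of the projection, because $s_\infty$ is one.
\end{proof}

\begin{prop}\label{p.summand}
Let $\sX$ be a modulus pair and let $n\ge2$. There is a modulus pair $\sT\in\ulMCor$, with interior $X^\oo\times\G_m^{n-1}$ and with ambient space proper over $\ol X$, such that $M_\rat(\sX^{(1/n)})$ is a direct summand of $M_\rat(\sT)$.
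\end{prop}

\begin{proof}
We may assume $\ol X$ normal. Put $\Lambda=\frac1nX^\infty$, and define $\sG_0=\sX^{(1/n)}$ and $\sG_i=\sG(\sG_{i-1},\Lambda)$. By Lemma \ref{l.split}, the projection $M_\rat(\sG_{n-1})\to M_\rat(\sG_0)$ has a section. Let $t_1,\dots,t_{n-1}$ be the coordinates of $\G_m^{n-1}$, and put
\[w_i=\dv t_i-\Lambda\quad(i<n),\qquad w_n=-(w_1+\dots+w_{n-1}).\]
The modulus of $\sG_{n-1}$ is $\Lambda+\sum_{i<n}\|w_i\|$.

Choose a model $W$ of $\sG_{n-1}$ on which $0,w_1,\dots,w_n$ are pairwise comparable, and let $B=\max(w_1,\dots,w_n)$. Since the $w_i$ add up to zero, we have
\[0\le B\le\sum_{i<n}\|w_i\|\qquad\text{and}\qquad\|w_i\|\le(n-1)B.\]
Hence $\sT=(W,\Lambda+B)$ has the same interior as $\sG_{n-1}$, and the projection factors as $\sG_{n-1}\to\sT\to\sG_0$. So $M_\rat(\sT)\to M_\rat(\sG_0)$ has a section too. Finally,
\[\Lambda+B=\max\bigl(\dv t_1,\ \dots,\ \dv t_{n-1},\ X^\infty-\dv(t_1\cdots t_{n-1})\bigr)\]
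is a Cartier divisor. Thus $\sT\in\ulMCor$.
\end{proof}

\subsection{Main result}
\begin{thm}\label{t.rat}
The functor $\kappa_\eff$ is an equivalence of tensor triangulated categories, with quasi-inverse induced by $\kappa^*$. The motive of a proper rational modulus pair corresponds to an object of $\MDM^\eff_\gm$.
\end{thm}

\begin{proof}
We check the assumption of Lemma \ref{l.adj} for $\Phi=\kappa$, where $\sM$ consists of the complexes (MV) of rational pairs. Let $C\in\sM$, and choose $n$ such that $C^{(n)}$ is a complex of modulus pairs. Then $(\kappa^*C)(\sY)=C^{(n)}(\sY^{(n)})$. So the cohomology presheaves of $\kappa^*C$ have the form $\sY\mapsto H(\sY^{(n)})$, where $\ula_\Nis H=0$ by Theorem \ref{t.sheaves} (3). As $\sY$ and $\sY^{(n)}$ have the same models, Theorem \ref{t.sheaves} (1) shows that their sheafifications vanish.

Thus $\kappa^*$ induces a right adjoint of $\kappa_\eff$. The unit $\mathrm{Id}\to\kappa^*L\kappa_!$ is invertible on representable presheaves, hence on all complexes. Therefore $\kappa_\eff$ is fully faithful, and its essential image is a localising subcategory. Such a subcategory is closed under direct summands, so it contains all the generators by Proposition \ref{p.summand}. The last assertion holds because $\sT$ is proper when $\sX$ is.
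\end{proof}

From now on we identify the two categories, and we write $M$ for $M_\rat$.

\section{Comparison with Voevodsky's category}\label{s.comp}

\subsection{Monoidality}
\begin{thm}\label{t.main}
Let $k$ be any field.
\begin{enumerate}
\item For every proper modulus pair $\sX$, we have
\[\ulomega^\eff M^V(X^\oo)\simeq\hocolim_nM(\sX^{(1/n)}).\]
\item The functor $\ulomega^\eff$ takes its values in $\MDM^\eff$, and coincides with $\omega^\eff$.
\item This functor is symmetric monoidal.
\end{enumerate}
\end{thm}

\begin{proof}
Put $P(\sX)=\colim_n\Z_\tr(\sX^{(1/n)})$ in $\Mod\ulMCor_\rat$, the transition maps being the identity on the interiors. By \eqref{eq.union} we have $\kappa^*P(\sX)=\ulomega^*\Z_\tr(X^\oo)$. By \eqref{eq.omega} and Theorem \ref{t.rat}, the presheaf $P(\sX)$ therefore represents $\ulomega^\eff M^V(X^\oo)$. It has the projective resolution
\begin{equation}\label{eq.tel}
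\bigoplus_n\Z_\tr(\sX^{(1/n)})\xrightarrow{1-\mathrm{shift}}\bigoplus_n\Z_\tr(\sX^{(1/n)}),
\end{equation}
which gives (1). The $M(\sX^{(1/n)})$ lie in $\MDM^\eff$, the $M^V(X^\oo)$ generate $\DM^\eff$, and $\ulomega^\eff$ is strongly additive. So $\ulomega^\eff$ lands in $\MDM^\eff$. It is then right adjoint to $\omega_\eff$, which gives (2).

For (3), let $\sY$ be a second proper pair. Tensoring the resolutions \eqref{eq.tel}, and using the exactness of filtered colimits, we get
\[P(\sX)\otimes^LP(\sY)\simeq\colim_{m,n}\Z_\tr(\sX^{(1/m)}\otimes\sY^{(1/n)})=P(\sX\otimes\sY).\]
The essential image of $\omega^\eff$ is the localising subcategory generated by the $P(\sX)$. It is therefore closed under tensor product, and it contains the unit $P(\Spec k,\emptyset)$. Being right adjoint to a $\otimes$-functor, $\omega^\eff$ is lax symmetric monoidal, with structure maps
\[\Z\to\omega^\eff\Z,\qquad\omega^\eff N\otimes\omega^\eff N'\to\omega^\eff(N\otimes N').\]
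We have just seen that these are morphisms in the essential image of $\omega^\eff$. On this subcategory $\omega_\eff$ is an equivalence, and it sends the structure maps to isomorphisms because the counit is invertible. So they are isomorphisms.
\end{proof}

\subsection{Corollaries}
Recall that $\Z(1)[2]$ is the reduced motive of $(\P^1,\emptyset)$. Thus $\omega^\eff$ commutes with Tate twists.

\begin{cor}\label{c.hom}
Let $\sX$ be a proper modulus pair and let $\sY$ be any modulus pair. For $i\ge0$ and $j\in\Z$, we have
\begin{multline*}
\colim_n\Hom\bigl(M(\sY),M(\sX^{(1/n)})(i)[j]\bigr)\\
\simeq\Hom_{\DM^\eff}\bigl(M^V(Y^\oo),M^V(X^\oo)(i)[j]\bigr).
\end{multline*}
\end{cor}

\begin{proof}
Use Theorem \ref{t.main}, the compactness of $M(\sY)$, and adjunction.
\end{proof}

When $X^\infty=\emptyset$ the system is constant. For $k$ perfect, one then recovers the description by higher Chow groups in \cite[Cor. 6.3.6]{kmsy3}.

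\begin{cor}\label{c.dual}
Let $k$ be perfect, and let $X$ be a smooth scheme whose motive is strongly dualisable in $\DM_\gm$. Then $\omega^\eff M^V(X)(r)$ is geometric for $r\gg0$.
\end{cor}

\begin{proof}
After clearing twists in the duality data, we find $r\ge0$, an effective motive $N$, and morphisms
\[\eta:\Z(r)\to M^V(X)\otimes N,\qquad\varepsilon:N\otimes M^V(X)\to\Z(r)\]
in $\DM^\eff$ such that $(1\otimes\varepsilon)(\eta\otimes1)$ is invertible. Apply the $\otimes$-functor $\omega^\eff$, and choose a proper pair $\sX$ with interior $X$. Since $\Z(r)$ is compact, $\omega^\eff\eta$ factors through $M(\sX^{(1/n)})\otimes\omega^\eff N$ for some $n$. So an automorphism of $\omega^\eff M^V(X)(r)$ factors through the geometric motive $M(\sX^{(1/n)})(r)$.
\end{proof}

\section{Some local complexes}\label{s.local}

In this section and the next, $k$ is imperfect of characteristic $p$. We fix $a\in k-k^p$ and put $k'=k(\alpha)$, where $\alpha^p=a$. The letter $l$ stands for $k$ or $k'$.

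\subsection{Functions with bounded poles}
For a modulus pair $\sZ$ and $\lambda\in\Q_{\ge0}$, put
\[F_l^\lambda(\sZ)=\{g\in\sO(Z^\oo)\otimes_kl\mid\dv g+\lambda Z^\infty\ge0\}.\]
The inequality is taken on the normalisation of $\ol Z\otimes_kl$. If $\lambda=c/d$ and $f$ is a local equation of $Z^\infty$, it means that $g^df^c$ is integral over $\sO_{\ol Z}$. Recall that $\sO$ is a Nisnevich sheaf with transfers, the transfers being given by traces.

\begin{lemma}
The groups $F_l^\lambda(\sZ)$ form a subobject of $\ulomega^*(\sO\otimes_kl)$ in $\ulMNST$.
\end{lemma}

\begin{proof}
Let $V\in\ulMCor(\sY,\sZ)$ be elementary, with $Y^\oo$ connected, and let $g\in F_l^\lambda(\sZ)$. Let $v$ be the valuation of a prime divisor on the normalisation of $\ol Y\otimes_kl$, and extend it to an algebraic closure of the function field. Then $V^*g$ is a sum of values $g(\xi)$, where $\xi$ runs through the geometric generic fibre of $V$, with multiplicities. By the properness condition, the valuation $v$ at $\xi$ has a centre on $\ol Z$. By the modulus condition, $v(g(\xi))\ge-\lambda v(Z^\infty)\ge-\lambda v(Y^\infty)$. Hence $V^*g\in F_l^\lambda(\sY)$.

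Normalisation commutes with \'etale base change. So $F_l^\lambda$ restricts to a coherent sheaf on the Nisnevich site of each $\ol Z$.
\end{proof}

Let $N=\sO\otimes_k(k'/k)\in\NST$, and let $Q^\lambda=F_{k'}^\lambda/F_k^\lambda$ be the quotient in $\ulMNST$. Since $F_k^\lambda=F_{k'}^\lambda\cap\ulomega^*\sO$, it is a subsheaf of $\ulomega^*N$. By Theorem \ref{t.sheaves} (1), an element of $N(Z^\oo)$ lies in $Q^\lambda(\sZ)$ if and only if, Nisnevich locally on some model, it has a representative $g$ with $\dv g+\lambda Z^\infty\ge0$. In particular,
\begin{equation}\label{eq.scale}
Q^\lambda(\sZ^{(m)})=Q^{m\lambda}(\sZ),
\end{equation}
and $Q^0(\sZ)$ is unchanged if we replace the modulus, on some model, by another one with the same support.

\subsection{$\bcube$-invariance}
Fix a modulus pair $\sS=(S,C)$ whose modulus is principal, say $C=\dv\theta$. For $\sY=(\ol Y,E)$, let $\sY\star\sS$ be the normalised blow-up of $\ol Y\times S$ along $E\times C$, with the modulus
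\[\max(E,C)+C.\]
Its interior is $Y^\oo\times S^\oo$. This is a functor of $\sY\in\ulMCor$, because the blow-up is proper and $E\ge E'$ implies $\max(E,C)\ge\max(E',C)$. It preserves MV-squares, because it commutes with \'etale base change on $\ol Y$. The identity of the interior is a natural morphism $\sY\star\sS\to\sY\otimes\sS$.

\begin{defn}
Let $G\in\ulMNST$, with injective resolution $I^\bullet$. We put
\[K_\sS(G)=\Cone\bigl(I^\bullet(-\otimes\sS)\to I^\bullet(-\star\sS)\bigr)\in D(\ulMPST).\]
\end{defn}

\begin{prop}\label{p.local}
The complexes $K_\sS(F^1_k)$, $K_\sS(F^1_{k'})$ and $K_\sS(Q^1)$ are local.
\end{prop}

\begin{proof}
They form a distinguished triangle, so it suffices to treat $K=K_\sS(F^1_l)$. Injective sheaves turn MV-squares into short exact sequences, by Theorem \ref{t.sheaves} (3). This gives the Mayer--Vietoris property. We prove $\bcube$-invariance in three steps.

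\emph{Step 1: the cohomology of $K$.} The normalised base changes to $l$ of the models of a pair $\sZ$ are cofinal among the models of the $l$-pair $\sZ\otimes_kl$. Indeed, an ideal on $\ol Z\otimes_kl$ has the same normalised blow-up as the ideal generated by the $p$-th powers of its sections, and the latter comes from $\ol Z$.

Let $Z$ run through the models of $(\sY\otimes\sS)\otimes_kl$ on which $E$ and $C$ are comparable. Let $T_Z\subset Z$ be the effective Cartier divisor $T=(C-E)^+$. Near its support we have $\max(E,C)=C$, so that
\[\sO_Z(\max(E,C)+C)/\sO_Z(E+C)=\theta^{-2}\sO_{T_Z}.\]
Coherent sheaves have the same Nisnevich and Zariski cohomology. Theorem \ref{t.sheaves} (2) therefore gives
\[H^q(K(\sY))\simeq\colim_ZH^q(T_Z,\sO).\]

Let $H$ be the modulus of $\bcube$. For $\sY\otimes\bcube$, the divisor $T$ is replaced by
\[T'=(C-E-H)^+=(T-H)^+.\]
We must show that the pull-back map
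\begin{equation}\label{eq.pull}
\colim_ZH^q(T_Z,\sO)\to\colim_WH^q(T'_W,\sO)
\end{equation}
is bijective, where $W$ runs through the sufficiently fine models of $(\sY\otimes\bcube\otimes\sS)\otimes_kl$.

\emph{Step 2: the simplest models.} Let $P_Z$ be the blow-up of $Z\times\P^1$ along $T_Z\times\{\infty\}$. Suppose that $T$ has the equation $\tau$ on $\Spec R\subset Z$. Over this open set, $P_Z$ is covered by two copies of $\A^1_R$ and by the spectrum of
\[R[u,u']/(uu'-\tau)=R[u^{\pm1}]\cap R[u'^{\pm1}],\]
where $u$ is the coordinate of $\P^1$ at infinity. So $P_Z$ is normal, and $P_{Z'}=P_Z\times_ZZ'$ for any finer model $Z'$. On $P_Z$ the divisors $T$ and $H$ are comparable, and $T'$ is given by $u'=0$ in the last chart. Hence $T'$ projects isomorphically onto $T_Z\times\P^1$, and
\begin{equation}\label{eq.simple}
H^q(T_Z,\sO)\xrightarrow{\sim}H^q(T'_{P_Z},\sO).
\end{equation}

\emph{Step 3: arbitrary models.} Fix a model $Z_0$. Let $W$ be the normalised blow-up of $P_{Z_0}$ in an ideal $I$ with $V(I)\subset|E+H+C|$; such models are cofinal. The open set $\Omega=P_{Z_0}-|(H-T)^+|$ contains $|T'|$, and $H\le T\le C$ on $\Omega$. Hence, for $m\gg0$, the ideal
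\[J=I+\sO(-m(E+C))\]
agrees with $I$ on $\Omega$. Let $W_1\to P_{Z_0}$ be the blow-up of $J$. Over the interior of $Z_0$, it is the trivial $\P^1$-bundle.

By \cite[Th. 5.2.2]{rg}, there is a model $Z\to Z_0$ over which the strict transform of $W_1$ is flat. Refining $Z$, we may assume that the zero section of the $\P^1$-bundle extends to a morphism $Z\to W_1$. Let $W_2$ be the normalisation of the strict transform. The fibres of $W_2\to Z$ have dimension at most $1$, and the section lifts to $W_2$ because $Z$ is normal. Corollary \ref{c.curve}, applied over each component of $Z$, gives $R\pi_*\sO_{W_2}=\sO_{P_Z}$ for the morphism $\pi:W_2\to P_Z$. By the projection formula and \eqref{eq.simple}, the map $H^q(T_Z,\sO)\to H^q(T'_{W_2},\sO)$ is bijective.

Finally, let $W_3$ be the normalised blow-up of $W_2$ in $I$. It dominates $W$, and it agrees with $W_2$ over $\Omega$, so that $T'_{W_3}=T'_{W_2}$. For any $Z_0$ and $W$, we have thus found finer models $Z$ and $W_3$ for which $H^q(T_Z,\sO)\to H^q(T'_{W_3},\sO)$ is bijective. It follows that \eqref{eq.pull} is bijective.
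\end{proof}

Both $Q^1(\sY\otimes\sS)$ and $Q^1(\sY\star\sS)$ are subgroups of $N(Y^\oo\times S^\oo)$. So the presheaf
\[G_\sS=Q^1(-\star\sS)/Q^1(-\otimes\sS)\in\ulMPST\]
is quasi-isomorphic to the cone of their inclusion. We obtain a morphism
\begin{equation}\label{eq.GK}
G_\sS\to K_\sS(Q^1)
\end{equation}
in $D(\ulMPST)$. By the long exact sequence of the cone defining $K_\sS(Q^1)$, it is injective on $H^0$.

\section{Imperfect base fields}\label{s.imp}

\subsection{A sequence of sections}
Let
\[U=\Spec k[x^{\pm1},y]/(y^p-a-x^{p+1}).\]
This curve is smooth, and $x:U\to\G_m$ is finite. Let $\ol U$ be its regular compactification and put $D=\|\dv x\|$. Then $\sU=(\ol U,D)$ is a proper modulus pair with interior $U$.

For each integer $n=ep+1$ with $e\ge1$, put
\[S_n=\Spec k[z,b]/(b^p-a-z^{n(p+1)}),\qquad\theta=z^2,\qquad C=\dv\theta.\]
The curve $S_n$ is smooth where $z\ne0$. It has one point with $z=0$, at which it is regular with uniformiser $z$. So $\sS_n=(S_n,C)$ is a modulus pair. On $(U\times S_n^\oo)\otimes_kk'$, consider the functions
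\[\zeta=\frac{b-\alpha}{z^{n+e}},\qquad r=\frac{y-\alpha}{x\zeta^n}.\]
They satisfy $\zeta^p=z$ and $r^p=x/z^n$. Let $\sigma_n\in N(U\times S_n^\oo)$ be the class of $-\alpha/(z^ex)$. Adding functions defined over $k$, we find two other representatives of $\sigma_n$:
\begin{equation}\label{eq.reps}
\frac{y-\alpha}{z^ex}=\zeta r\qquad\text{and}\qquad\frac{b-\alpha}{z^ex}=\zeta r^{-p}.
\end{equation}
One is small where $r$ is small, and the other where $r$ is large. Thus $\sigma_n$ is concentrated where $x$ has the size of $z^n$, and this region moves towards the boundary of $U$ as $n$ grows. The next lemma makes this precise.

\begin{lemma}\label{l.sigma}\
\begin{enumerate}
\item We have $\sigma_n\in Q^0(\sU\otimes\sS_n)$.
\item If $m\ge p$ and $n\ge2m$, then $\theta^{-2}\sigma_n\in Q^{1/m}(\sU\otimes\sS_n^{(m)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a model of $\sU\otimes\sS_n$ on which $A=\dv x-n\dv z$ is comparable with $0$. Represent $\sigma_n$ by $g=\zeta r$ where $A\ge0$, and by $g=\zeta r^{-p}$ where $A\le0$. In both cases $\dv g\ge\frac1p\|A\|\ge0$, which proves (1). Under the assumptions of (2),
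\[\dv g+\tfrac1mD\ge\tfrac1m\bigl(\|A\|+\|\dv x\|\bigr)\ge\tfrac nm\dv z\ge C.\]
This says that $\dv(\theta^{-2}g)+\frac1m(D+mC)\ge0$.
\end{proof}

\begin{prop}\label{p.beta}
There are morphisms $\beta_n:\ulomega^*\Z_\tr(U)\to G_{\sS_n}$ in $\ulMPST$ with the following properties.
\begin{enumerate}
\item For every $\sY$ and every $\gamma\in\Cor(Y^\oo,U)$, we have $\beta_n(\gamma)=0$ in $G_{\sS_n}(\sY)$ for $n\gg0$.
\item No $\beta_n$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
Given $\sY$ and $\gamma$, use \eqref{eq.union} to choose $m\ge p$ such that $\gamma\in\ulMCor(\sY^{(m)},\sU)$. Write $\gamma^*$ for the pull-back along $\gamma\times1_{S_n^\oo}$; it commutes with multiplication by $\theta$. By Lemma \ref{l.sigma} (1),
\[\gamma^*\sigma_n\in Q^0(\sY^{(m)}\otimes\sS_n)=Q^0(\sY\star\sS_n).\]
The modulus of $\sY\star\sS_n$ is at least $2C$, so $\theta^{-2}\gamma^*\sigma_n\in Q^1(\sY\star\sS_n)$. We let $\beta_n(\gamma)$ be its class. This is natural in $\sY$, since all the transfers involved are those of $N$.

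If $n\ge2m$, then Lemma \ref{l.sigma} (2) and \eqref{eq.scale} give
\[\theta^{-2}\gamma^*\sigma_n\in Q^{1/m}(\sY^{(m)}\otimes\sS_n^{(m)})=Q^1(\sY\otimes\sS_n).\]
This proves (1).

For (2), take $\sY=(S_n,\dv z)$, and let $\gamma:S_n^\oo\to U$ be the morphism $(x,y)=(z^n,b)$. Suppose that $\beta_n(\gamma)=0$. The diagonal is a morphism $(S_n,3\dv z)\to\sY\otimes\sS_n$, and $\gamma^*r$ restricts to $1$ on it. By \eqref{eq.reps}, the class of $z^{-4}\zeta$ then lies in $Q^1(S_n,3\dv z)$.

The regular curve $S_n$ is the only model of this pair. Let $L$ be the fraction field of its henselisation at $z=0$, and let $v$ be the valuation of the field $L\otimes_kk'$ with $v(z)=1$. We obtain $h\in L$ with $v(\zeta-h)\ge1$. This forces $v(h)=v(\zeta)=1/p$, which is impossible because $v(L^\times)=\Z$.
\end{proof}

\subsection{Main result}
\begin{thm}\label{t.imp}
The motive $\omega^\eff M^V(U)$ does not belong to $\MDM_\gm^\eff$.
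\end{thm}

\begin{proof}
By Proposition \ref{p.beta} (1), the $\beta_n$ define a morphism to the direct sum of the $G_{\sS_n}$. Composing with \eqref{eq.GK}, we get a morphism
\[\beta:\ulomega^*\Z_\tr(U)\to\bigoplus_nK_{\sS_n}(Q^1)\]
in $D(\ulMPST)$. By Proposition \ref{p.beta} (2), each component of $\beta$ is nonzero on $H^0$. The targets are local by Proposition \ref{p.local}, so each component remains nonzero in $\ulMDM^\eff$. Hence the source of $\beta$ is not compact in $\ulMDM^\eff$. By \eqref{eq.omega}, this source is $\ulomega^\eff M^V(U)$.

It only remains to translate this into the proper setting, where we make a single appeal to Section \ref{s.comp}: the object $\ulomega^\eff M^V(U)$ is $\omega^\eff M^V(U)$, by Theorem \ref{t.main} (2). Since geometric motives are compact in $\ulMDM^\eff$, the theorem follows.
\end{proof}

\begin{cor}\label{c.imp}
A field is perfect if and only if $\omega^\eff M^V(X)$ is geometric for every smooth curve $X$ over it.
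\end{cor}

\begin{proof}
Over a perfect field, a smooth curve is the complement of a finite \'etale subscheme in a smooth proper curve. Its motive lies in $\DM^\eff_\proper$ by the Gysin triangle \cite[Prop. 3.5.4]{voetri}, so Theorem \ref{T1} b) applies. The converse is Theorem \ref{t.imp}.
\end{proof}

\appendix

\section{Relative curves of genus zero}\label{s.app}

\subsection{A vanishing theorem}
\begin{prop}\label{p.curve}
Let $f:W\to Z$ be a projective morphism of normal integral schemes of finite type over a field. Assume that the generic fibre is $\P^1$, that all fibres have dimension at most $1$, and that $f$ has a section $s$. Then $R^1f_*\sO_W=0$.
\end{prop}

\begin{proof}
Let $R$ be the completed local ring of a point of $Z$. It suffices to show that $H^1(W_R,\sO)=0$. Put $R'=R[[u]]$ and $W'=W\times_Z\Spec R'$. The morphism $\Spec R'\to Z$ is regular, so $R'$ and $W'$ are normal. By flatness, $W'$ has a dense open subscheme which is a $\P^1$-bundle over an open subset of $\Spec R'$. Hence $W'$ is integral, and its fibres over $R'$ are connected by Zariski's connectedness theorem.

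The group $H^1(W_R,\sO)$ is the kernel of $\Pic(W_{R[u]/u^2})\to\Pic(W_R)$. Since $H^2(W_R,\sO)=0$, an element of this kernel lifts successively modulo all powers of $u$. By Grothendieck's existence theorem, it comes from a line bundle $\sL$ on $W'$. We show that $\sL$ is trivial.

The bundle $\sL$ is trivial on the closed fibre. If $\sA$ is ample on $W'$, then $\sL^m\otimes\sA$ is therefore ample for every $m\in\Z$ \cite[Th. 4.7.1]{ega3}. So $\sL$ has degree $0$ on every integral curve in a fibre. In particular it is trivial on the generic fibre, and $\sL=\sO(\Delta)$ for a Cartier divisor $\Delta$ which does not meet that fibre. Since $R'$ is local, we can subtract a principal divisor coming from the base and assume that $s^*\Delta=0$.

The fibres have dimension at most $1$. By the dimension formula, the generic point of any component of $\Delta$ therefore lies over a prime $\mathfrak p\subset R'$ of height $1$. Localise at $\mathfrak p$, and let $B$ be the special fibre, a principal divisor whose components are curves. Choose $c\in\Q$ such that $\Delta+cB$ is effective and does not contain every component of $B$. If $\Delta+cB\ne0$, then by connectedness some component of $B$ meets it without being contained in it. The degree of $\Delta+cB$ on this component is positive, a contradiction. Thus $\Delta=-cB$ over $R'_{\mathfrak p}$, and $s^*\Delta=0$ gives $c=0$. So $\Delta=0$.
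\end{proof}

\begin{cor}\label{c.curve}
In Proposition \ref{p.curve}, suppose that $f$ factors as $W\xrightarrow{\pi}P\xrightarrow{g}Z$, with $P$ normal, $\pi$ birational and $g$ projective. Then $R\pi_*\sO_W=\sO_P$.
\end{cor}

\begin{proof}
We have $\pi_*\sO_W=\sO_P$ by normality. The fibres of $\pi$ and $g$ have dimension at most $1$, so their higher direct images of coherent sheaves vanish in degrees $\ge2$. By the Leray spectral sequence, $g_*R^1\pi_*\sO_W$ is a quotient of $R^1f_*\sO_W=0$.

The sheaf $R^1\pi_*\sO_W$ is supported on the points of $P$ whose fibre under $\pi$ has dimension $1$. Each fibre of $g$ contains only finitely many such points, because each fibre of $f$ has finitely many components. The support is therefore finite over $Z$, and $R^1\pi_*\sO_W=0$.
\end{proof}

\end{document}
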